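# Frobenius fixed points and the support problem for abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ and $Q$ be rational points on abelian varieties over a number field, and suppose that the order of $Q$ mod $v$ divides the order of $P$ mod $v$ for almost all $v$. Khare and Prasad proved, for a class of simple abelian varieties and points of infinite order, that an isogeny maps $P$ to $Q$. We give a short proof of their theorem and of its generalisations to all abelian varieties by Larsen and Perucca. The proof needs no open image theorem, no theorem on homotheties, no theorem on Kummer extensions and no Galois cohomology.

## 1. Introduction

Let $A$ and $B$ be abelian varieties over a number field $K$. "Simple" means simple over $K$, and "almost all" means all but finitely many. For a rational point $R$ and a prime $v$ of good reduction, $o_v(R)$ denotes the order of $R$ mod $v$.

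**Theorem 1.** *Let $P\in A(K)$ and $Q\in B(K)$, and let $\ell$ be a prime number. Suppose that the $\ell$-part of $o_v(Q)$ divides the $\ell$-part of $o_v(P)$ for almost all $v$.*

*(a) There are $j\in\operatorname{Hom}_K(A,B)$ and $n\ge1$ such that $j(P)=nQ$.*

*(b) If no nonzero $K$-endomorphism of $A$ kills $P$, then $n$ can be taken prime to $\ell$.*

**Corollary 2.** *Suppose that $A$ is simple, that $P$ has infinite order, and that $o_v(Q)$ divides $o_v(P)$ for almost all $v$. Then $Q=j(P)$ for some $j\in\operatorname{Hom}_K(A,B)$. If $B$ is simple and $Q\neq0$, then $j$ is an isogeny.*

**Corollary 3.** *Suppose that $A$ is simple. Let $\Lambda\subset A(K)$ be an infinite subgroup and $\phi:\Lambda\to B(K)$ a group homomorphism. Suppose that for each $R\in\Lambda$, $o_v(\phi(R))$ divides $o_v(R)$ for almost all $v$. Then $\phi$ is the restriction of an element of $\operatorname{Hom}_K(A,B)$.*

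Corollary 2 contains the main theorem of Khare and Prasad [KP, Theorem 1] and its sharpening to $n=1$ [KP, Proposition 1], without their restrictions on dimensions and endomorphism rings. Corollary 3 contains their Theorem 2, as explained in §4. The numbering is that of the 2002 preprint.

### Previous results

Corrales-Rodrigáñez and Schoof [CS] treated elliptic curves. Special classes in higher dimension were treated in [BGK] and [KP], and the published version of [KP] covers simple abelian varieties in general.

Larsen [L] obtained $j(P)=nQ$ for arbitrary $A$ and $B$ when $o_v(Q)\mid o_v(P)$, and showed that one cannot always take $n=1$. His is the shortest published proof that I know. Theorem 1 as stated is due to Perucca [P2, Corollary 8 and Proposition 9], building on [P1]. She reports that an unpublished proof by Wittenberg [W], inspired by [LS], also gives part (a). I have not seen those two manuscripts, so the comparison below is with the published proofs.

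### What is new

The statements above are known, and the contribution is the proof. The table lists the main results each proof quotes, apart from the theorems of Mordell–Weil and Chebotarev.

| Proof | Conclusion | Results quoted |
|---|---|---|
| [KP], preprint | restricted $A,B$; $n=1$ | Serre's open image theorem; the Kummer theory of Jacquinot and Ribet; Bogomolov's homothety theorem |
| [L] | all $A,B$; no control of $n$ | Serre's homothety theorem for varying $\ell$; the refinement of Faltings's theorem to $A[\ell]$ for large $\ell$ |
| [P1], [P2] | Theorem 1 | Bertrand's Kummer theory; Bogomolov's homothety theorem |
| This paper | Theorem 1 | Faltings's theorem for the given $\ell$; Weil's theorem on Frobenius eigenvalues |

The three earlier proofs also rest on Faltings's theorem, whose proof uses Weil's. So the other inputs are removed and nothing is put in their place. Part (b), which takes a separate argument with auxiliary torsion points in [KP] and [P2], here takes a few more lines.

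The idea is as follows. The sequences of $\ell$-power division points of $P$, taken up to $\ell$-power torsion, form an $\ell$-adic affine space. A Frobenius element at $v$ has one fixed point in this space, and its denominator is the $\ell$-part of $o_v(P)$ (Lemma 4). These fixed points are dense in an affine subspace (Lemma 5). For the pair $(P,Q)$, the hypothesis bounds the second coordinate on this subspace in terms of the first. The subspace is therefore a graph, and Faltings's theorem turns the graph into a homomorphism (Lemma 6).

The main new step is the direct proof of Lemma 5, which replaces both the Kummer theory and the homotheties. Several ingredients are borrowed. Pink [Pi] and Jones and Rouse [JR] read the $\ell$-part of a reduction from the action of Frobenius on division points. The comparison of eigenvalues in Lemma 5 is the device behind Serre's vanishing theorem [S]. The use of semisimplicity to produce a homomorphism follows Ribet [R] and Larsen [L]. Lemma 6 is a standard descent, related to the version of Faltings's theorem for 1-motives in [J].

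## 2. The results we quote

Let $G=\operatorname{Gal}(\bar K/K)$. Let $T_A$ be the $\ell$-adic Tate module of $A$, and $V_A=T_A\otimes_{\mathbb Z_\ell}\mathbb Q_\ell$. Put $H=\operatorname{Hom}_K(A,B)$, a free abelian group of finite rank.

Let $v\nmid\ell$ be a prime of good reduction, with residue field $k_v$. A *Frobenius element at $v$* is an element $\sigma\in G$ that fixes a place of $\bar K$ above $v$ and induces the Frobenius automorphism of $\bar k_v/k_v$. Reduction at that place is a homomorphism $A(\bar K)\to A(\bar k_v)$. It is injective on $A[\ell^\infty]$, and it maps points fixed by $\sigma$ into $A(k_v)$.

Beyond these basic facts we use four theorems.

* **Mordell–Weil.** The group $A(K)$ is finitely generated.
* **Chebotarev.** The Frobenius elements at the primes outside any finite set are dense in $G$.
* **Weil** [M, §21]. The eigenvalues on $V_A$ of a Frobenius element at $v$ are algebraic numbers, all of whose complex conjugates have absolute value $\sqrt{\#k_v}$. In particular, none is a root of unity and none is a quotient of two of them.
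* **Faltings** [F, §5]. The $G$-module $V_A$ is semisimple, and $\operatorname{Hom}_G(T_A,T_B)=H\otimes\mathbb Z_\ell$.

## 3. Proof of Theorem 1

Consider the group of sequences $x=(x_0,x_1,\dots)$ in $A(\bar K)$ with $\ell x_{i+1}=x_i$. The subgroup defined by $x_0=0$ is $T_A$, and the subgroup defined by $x_0\in A[\ell^\infty]$ is $V_A$. For $P\in A(K)$ put

$$X_P=\{x:\ x_0-P\in A[\ell^\infty]\}.$$

This is a coset of $V_A$, hence an affine space over $\mathbb Q_\ell$. The group $G$ acts on it continuously by affine maps.

The *denominator* $d(x)$ of $x\in X_P$ is the order of $x_0-P$, a power of $\ell$. Call $x$ *integral* if $d(x)=1$. The integral points form a coset of $T_A$. If $x'$ is one of them, then $d(x)$ is the order of $x-x'$ in $V_A/T_A$. Hence $d$ is locally constant, and it is unbounded on every affine line.

The next three lemmas do not use the hypothesis of Theorem 1.

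**Lemma 4.** *A Frobenius element at a prime $v\nmid\ell$ of good reduction has a unique fixed point $x\in X_P$, and $d(x)$ is the $\ell$-part of $o_v(P)$.*

*Proof.* There is a unique fixed point because $1$ is not an eigenvalue on $V_A$. Every $x_i$ reduces into the finite group $A(k_v)$. The reduction of $x_0$ is therefore divisible in that group by every power of $\ell$, so its order is prime to $\ell$. The reduction of $P-x_0$ has order $d(x)$. The lemma follows from $P=x_0+(P-x_0)$. ∎

**Lemma 5.** *Let $D$ be the set of Frobenius elements at the primes outside a finite set that contains the bad primes and those above $\ell$. Let $\Sigma\subset X_P$ be the closure of the set of their fixed points. Then $\Sigma$ is a $G$-stable affine subspace.*

*Proof.* Fix $\sigma\in D$. Take its fixed point as origin, so that $X_P$ is identified with $V_A$, and choose a basis. An element of $G$ acts as $x\mapsto Mx+u$, and we represent it by the matrix $\left(\begin{smallmatrix}M&u\\0&1\end{smallmatrix}\right)$.

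Write $[M,u]$ for $\left(\begin{smallmatrix}M&u\\0&0\end{smallmatrix}\right)$. Call $Y=[M,u]$ *regular* if $M$ is invertible, and then let $z(Y)=-M^{-1}u$ be the solution of $Mx+u=0$. The function $z$ is continuous and is unchanged by scaling $Y$. We have $z(gYg^{-1})=g\cdot z(Y)$ for $g\in G$, and the fixed point of $\tau\in D$ is $z(\tau-1)$.

Choose an open normal subgroup $N\subset G$ whose matrices are congruent to $1$ modulo $\ell^2$. For $g\in N$ the series $\log g$ converges and $g=\exp(\log g)$. Let $L$ be the $\mathbb Q_\ell$-span of these logarithms, and put

$$Z=\{z(Y):Y\in L\text{ regular}\},\qquad W=\{u:[0,u]\in L\}.$$

The space $L$ is stable under conjugation by $G$. So $Z$ is $G$-stable, and the vector space $W$ is stable under the linear parts of the elements of $G$. Taking logarithms, we get $MW\subset W$ for every $[M,u]\in L$.

*Step 1: $Z=W$.* Let $s$ be the linear part of $\sigma$. Conjugation by $\sigma$ is the operator $[M,u]\mapsto[sMs^{-1},su]$ on $L$. Let $\chi$ be the characteristic polynomial of $M\mapsto sMs^{-1}$ on $\operatorname{End}(V_A)$. Applying $\chi$ of the conjugation operator to $[M,u]\in L$ gives $[0,\chi(s)u]$, so $\chi(s)u\in W$.

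The roots of $\chi$ are quotients of eigenvalues of $s$, so $\chi(s)$ is invertible by Weil's theorem. Since $\chi(s)$ preserves $W$, we get $u\in W$. If $M$ is invertible, then also $M^{-1}u\in W$. Thus $Z\subset W$.

Conversely, choose $k\ge1$ with $\sigma^k\in N$ and write $\log\sigma^k=[M,0]$. The matrix $M$ is invertible because $\exp M=s^k$ has no eigenvalue $1$. For $w\in W$, the element $[M,-Mw]$ lies in $L$, and $z([M,-Mw])=w$.

*Step 2: $Z\subset\Sigma$.* We must show that $z(Y)\in\Sigma$ for regular $Y\in L$. Since $\Sigma$ is closed, we may approximate the coefficients of $Y$ by rationals and then clear denominators. So we may assume $Y=\log g_1+\dots+\log g_r$ with $g_1,\dots,g_r\in N$. The exponential series gives

$$g_1^{\ell^i}\cdots g_r^{\ell^i}\equiv1+\ell^iY\pmod{\ell^{2i}}.$$

By Chebotarev's theorem, some $\tau_i\in D$ satisfies the same congruence. Then $\ell^{-i}(\tau_i-1)\to Y$, so the fixed points $z(\tau_i-1)$ converge to $z(Y)$.

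Thus $Z$ is a $G$-stable affine subspace contained in $\Sigma$. Each $\tau\in D$ acts on $Z$ without the eigenvalue $1$, so its fixed point lies in $Z$. Hence $\Sigma=Z$. ∎

We extend evaluation at $P$ to a $\mathbb Z_\ell$-linear map $H\otimes\mathbb Z_\ell\to B(K)\otimes\mathbb Z_\ell$.

**Lemma 6.** *Let $F:X_P\to X_Q$ be a $G$-equivariant affine map with linear part $f$. Let $m$ be the maximum of $d(F(x))$ on the compact set of integral points $x$. Then $mf\in H\otimes\mathbb Z_\ell$, and $(mf)(P)=mQ$ in $B(K)\otimes\mathbb Z_\ell$.*

*Proof.* For every integral $x$, the sequence $mF(x)$ begins with $mQ$. Taking differences gives $mf(T_A)\subset T_B$, so $mf\in H\otimes\mathbb Z_\ell$ by Faltings's theorem.

Fix an integral $x$ and an integer $i\ge0$. Choose $j\in H$ with $j\equiv mf$ modulo $\ell^i(H\otimes\mathbb Z_\ell)$, and consider the sequence $y=mF(x)-j(x)$. For $g\in G$ we have $gx-x\in T_A$, so

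$$gy-y=(mf-j)(gx-x)\in\ell^iT_B.$$

Elements of $\ell^iT_B$ have $i$-th term zero, so $y_i\in B(K)$. Hence $mQ-j(P)=y_0=\ell^iy_i$ lies in $\ell^iB(K)$. It follows that $mQ-(mf)(P)$ is divisible by every power of $\ell$ in the finitely generated $\mathbb Z_\ell$-module $B(K)\otimes\mathbb Z_\ell$, so it is zero. ∎

**Proof of Theorem 1(a).** Apply Lemma 5 to the point $(P,Q)$ of $A\times B$, excluding also the primes where the hypothesis fails. We obtain a $G$-stable affine subspace

$$\Sigma=(a,b)+W\ \subset\ X_P\times X_Q,$$

where $W$ is a $G$-submodule of $V_A\oplus V_B$. By Lemma 4, the hypothesis and the local constancy of $d$,

$$d(y)\le d(x)\qquad\text{for all }(x,y)\in\Sigma.\tag{1}$$

If $(0,w)\in W$, then (1) bounds $d$ on $b+\mathbb Q_\ell w$, so $w=0$. Thus $W$ is the graph of an equivariant linear map $U\to V_B$, where $U$ is a $G$-submodule of $V_A$. By semisimplicity this map extends to an equivariant linear map $f:V_A\to V_B$.

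Define $F:X_P\to X_Q$ by $F(a+u)=b+f(u)$. For $g\in G$ we have $(ga-a,\,gb-b)\in W$, so $F(ga)=gb$. Hence $F$ is equivariant.

Let $C$ be the finitely generated group $B(K)/\{j(P):j\in H\}$. By Lemma 6, the class of $mQ$ vanishes in $C\otimes\mathbb Z_\ell$. So it has finite order prime to $\ell$ in $C$. This proves (a).

**Proof of Theorem 1(b).** It suffices to show that $U=V_A$. Indeed, $\Sigma$ is then the whole graph of $F$, and (1) gives $m=1$.

Let $e:V_A\to V_A$ be an equivariant projection with kernel $U$. Since $ga-a\in U$ for all $g\in G$, the affine map $a+u\mapsto e(u)$ from $X_P$ to $V_A$ is equivariant. Now $V_A$ is the space $X_0$ attached to $0\in A(K)$. So Lemma 6 shows that a positive multiple of $e$ lies in the kernel of evaluation at $P$,

$$\operatorname{End}_K(A)\otimes\mathbb Z_\ell\longrightarrow A(K)\otimes\mathbb Z_\ell.$$

This map is injective, by the assumption on $P$ and the flatness of $\mathbb Z_\ell$ over $\mathbb Z$. Hence $e=0$ and $U=V_A$. ∎

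## 4. The theorems of Khare and Prasad

**Proof of Corollary 2.** A nonzero $K$-homomorphism from a simple abelian variety has finite kernel, so it cannot kill $P$. Theorem 1(b) therefore applies for every $\ell$. The class of $Q$ in $C$ has finite order prime to every $\ell$, so it is zero. Finally, a nonzero homomorphism between simple abelian varieties is an isogeny. ∎

**Proof of Corollary 3.** Choose $P\in\Lambda$ of infinite order. By Corollary 2 we may subtract an element of $H$ from $\phi$ so that $\phi(P)=0$; this preserves the hypothesis. We show that then $\phi=0$.

Let $R\in\Lambda$. For large $k$ the point $R+kP$ has infinite order, so Corollary 2 gives $j_k\in H$ with

$$\phi(R)=\phi(R+kP)=j_k(R)+k\,j_k(P).\tag{2}$$

Choose norms on the finite-dimensional spaces $H\otimes\mathbb R$ and $B(K)\otimes\mathbb R$. Evaluation at $P$ is injective on $H$, hence on $H\otimes\mathbb R$. So there are $c,c'>0$ with $\|j(P)\|\ge c\|j\|$ and $\|j(R)\|\le c'\|j\|$ for all $j\in H$. By (2),

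$$(ck-c')\,\|j_k\|\le\|\phi(R)\|.$$

Since $H$ is a lattice, $j_k=0$ for large $k$. Then (2) gives $\phi(R)=0$ in $B(K)$. ∎

Theorem 2 of [KP] concerns simple $A$ and $B$ and a homomorphism $\phi:A(K)\to B(K)$ that descends, for almost all $v$, to a homomorphism between the images of these groups mod $v$. Such a $\phi$ satisfies $o_v(\phi(R))\mid o_v(R)$. If $A(K)$ is finite, a positive multiple of $\phi$ is zero. If $A(K)$ is infinite, Corollary 3 shows that $\phi$ is zero or is induced by an isogeny. This gives both parts of that theorem, whose second part tacitly excludes $\phi=0$.

**Remark.** The results quoted in §2 also hold over a global field of characteristic $p\ne\ell$, with $\bar K$ a separable closure. In that case the analogue of Faltings's theorem is due to Zarhin and Mori [MB, Chapter XII]. So §3 proves Theorem 1 over such fields without change, although the analogue of Bogomolov's homothety theorem fails there [Z].
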